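# Presenting the mapping class group of a nonorientable surface with a bounded number of relations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stukow's presentation of the mapping class group $\mathcal M(N_{g,s})$, $s\in\{0,1\}$, has about $g^2/2$ relations. We show that $g+27$ relations suffice on the same Dehn twists and crosscap slide, which is optimal up to an additive constant. On four generators, 30 relations suffice in every genus. We also show that the extra generators and relations used by Paris–Szepietowski and Stukow in even genus are superfluous, and we give presentations of total length $O(\log g)$. The main tool is a presentation of every braid group with 2 generators and 14 relations.

## 1. Introduction

Let $N_{g,s}$ be the nonorientable surface of genus $g$ with $s$ boundary components, and $S_{\rho,r}$ the orientable surface of genus $\rho$ with $r$ boundary components. We write $\mathcal M$ for the mapping class group.

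### Previous results

Paris and Szepietowski [PS] found a finite presentation of $\mathcal M(N_{g,s})$ for $s\in\{0,1\}$. Stukow [St] simplified it to one whose generators are Dehn twists $a_1,\dots,a_{g-1},b$ and a crosscap slide $y$. For $s=1$ and odd $g\ge7$ it has $(g^2+g+12)/2$ relations. For even $g\ge6$, both presentations use $g/2$ further generators and three further families of relations, called (A7)–(A9). Kobayashi and Omori [KO] treated more boundary components.

Generating sets are better understood. For closed surfaces with $g\ge 4$, Hirose [Hi] showed that a generating set of Dehn twists and crosscap slides needs at least $g+1$ elements. Two elements of a more general kind suffice for $g\ge19$ by Altunöz–Pamuk–Yıldız [APY], and for $g\ge13$ by a recent preprint of Aybak–Ozden [AO].

The best bounds I know on the number of relations are linear, even for the related classical groups. Artin [Ar] presented the braid group $B_n$ with two generators and $\lfloor n/2\rfloor$ relations. Korkmaz [Ko] presented $\mathcal M(S_{\rho,1})$ and $\mathcal M(S_{\rho,0})$ with two generators and $4\rho+1$ and $4\rho+2$ relations. Bounded presentations are known for symmetric groups [GKKL1, GKKL2, BCLO], but those constructions use finite 2-transitive subgroups, which do not lift to braid groups.

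### New results

**Theorem 1.** *Let $g\ge4$ and $s\in\{0,1\}$.*

1. *$\mathcal M(N_{g,s})$ has an explicit presentation with the four generators $a_1,\ a_1a_2\cdots a_{g-1},\ b,\ y$ and at most $30-2s$ relations.*
2. *It has an explicit presentation with Stukow's generators $a_1,\dots,a_{g-1},b,y$ and at most $g+27-2s$ relations. Every presentation on these generators has at least $g+1$ relations.*
3. *On any finite generating set $Y$ it has a presentation with at most $|Y|+30-2s$ relations.*

By (3) and [AO], the group $\mathcal M(N_{g,0})$ has a presentation with 2 generators and at most 32 relations for every $g\ge13$.

**Theorem 2.** *For every even $g\ge6$, the generators $b_0,\dots,b_{(g-2)/2}$ and the relations (A7)–(A9) can be deleted from the presentations of Paris–Szepietowski and Stukow. Thus Stukow's odd-genus presentation of $\mathcal M(N_{g,1})$ is valid for all $g\ge3$.*

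The *length* of a presentation is the number of generators plus the sum of the word lengths of the relators.

**Theorem 3.** *For $s\in\{0,1\}$, the group $\mathcal M(N_{g,s})$ has a presentation of length $O(\log g)$.*

Theorem 1 rests on the following result.

**Theorem 4.** *For every $n\ge3$, the braid group $B_n$ has an explicit presentation with 2 generators and at most 14 relations.*

We also replace Korkmaz's $4\rho+1$ and $4\rho+2$ by 22 and 23 (Corollary 10).

Theorems 1 and 3 concern different presentations. The relators in Theorem 1 come from a recursion of depth about $\log_2 g$ and are long. The constants are not claimed to be sharp.

## 2. The known presentations

Write $[u,v]=uvu^{-1}v^{-1}$ and $u*v=uvu^{-1}$. The generator $b$ exists only for $g\ge4$. Each relation below is imposed whenever all its letters exist.

- (A1) $[a_i,a_j]=1$ for $|i-j|>1$.
- (A2) $a_ia_{i+1}a_i=a_{i+1}a_ia_{i+1}$.
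- (A3) $[a_i,b]=1$ for $i\ne4$.
- (A4) $ba_4b=a_4ba_4$.
- (A5) $(a_2a_3a_4b)^{10}=(a_1a_2a_3a_4b)^6$.
- (A6) $(a_2a_3a_4a_5a_6b)^{12}=(a_1a_2a_3a_4a_5a_6b)^9$.
- (B1′) $[y,(a_2a_3a_1a_2)*y]=1$.
- (B2′) $yfy=a_1fa_1$, where $f=a_2a_1y^{-1}a_2^{-1}ya_1a_2$.
- (C1′) $[a_i,y]=1$ for $i\ge3$.
- (C2′) $[a_2,y*a_2]=1$.
- (C4′) $y*a_1=a_1^{-1}$.
- (C6′) $b\,(y*b)=\big((a_1a_2a_3y^{-1})*a_2\big)\big((a_2^{-1}a_3^{-1}y)*a_2\big)$.
- (C7′) $[b,(a_4a_5a_3a_4a_2a_3a_1a_2)*y]=1$.
- (C8′) $[y,(a_4a_3a_2a_1)^{-1}*b]=\big((a_2a_3a_4)^{-1}*y\big)\big((a_2a_3)^{-1}*y^{-1}\big)\big(a_2^{-1}*y\big)y^{-1}$.

For even $g\ge6$ only, there are also generators $b_0,\dots,b_{(g-2)/2}$ and the following relations.

- (A7) $b_0=a_1$ and $b_1=b$.
- (A8) $b_{i+1}=(b_{i-1}a_{2i}a_{2i+1}a_{2i+2}a_{2i+3}b_i)^5(b_{i-1}a_{2i}a_{2i+1}a_{2i+2}a_{2i+3})^{-6}$ for $1\le i\le (g-4)/2$.
- (A9) $[b_2,b]=1$ if $g=6$, and $[b_{(g-2)/2},a_{g-5}]=1$ if $g\ge8$.

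We use three published results about these relations.

**(I)** [St, Theorem 3.1] For $g\ge3$, the generators and relations above present $\mathcal M(N_{g,1})$.

**(II)** [St, Theorem 2.2 and Corollary 3.4] For $g\ge4$, the group $\mathcal M(N_{g,0})$ is the quotient of $\mathcal M(N_{g,1})$ by two relations:

- (B3) $(u_1\cdots u_{g-1})^g=1$.
- (D) $a_1Wa_1=W$, where $W=a_2\cdots a_{g-1}u_{g-1}\cdots u_2$.

Here $u_1=a_1y$ and $u_{i+1}=(a_1\cdots a_{g-1})*u_i^{-1}$, by relations (X1)–(X3) of [St].

The $a_i$ are twists about a chain of curves $\alpha_i$. Let $\Sigma_n$ be a regular neighbourhood of $\alpha_1\cup\dots\cup\alpha_{n-1}$. Then $\Sigma_n\cong S_{\rho,r}$, where $n=2\rho+r$ and $r\in\{1,2\}$. The element $b$ is the twist about a boundary component of $\Sigma_4$.

**(III)** [PS, Theorem 3.1] For $n\ge4$, relations (A1)–(A9) with $g=n$ present $\mathcal M(\Sigma_n)$. For odd $n$ this is Matsumoto's theorem [Ma], and only (A1)–(A6) occur.

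## 3. Braid groups

Let $F$ be the free group on $x,d$. Put
$$x_i=d^{\,i-1}xd^{\,1-i}\quad(i\in\mathbb Z),\qquad p_m=x_1x_2\cdots x_{m-1}=(xd)^{m-1}d^{\,1-m}.$$
Define $\pi_n\colon F\to B_n$ by $x\mapsto\sigma_1$ and $d\mapsto\sigma_1\cdots\sigma_{n-1}$. Then $\pi_n(x_i)=\sigma_i$ for $1\le i\le n-1$.

Let $C(k)$ denote the relation $[x_1,x_{1+k}]=1$. By conjugation, it is equivalent to $[x_i,x_{i+k}]=1$ for any one $i$. Let $Q(m)$ denote the four relations
$$[u,\ d^mvd^{-m}]=1,\qquad u,v\in\{x,p_m\}.$$
These hold in $B_n$ when $2\le m\le n/2$, because the two entries are supported on disjoint sets of $m$ consecutive strands.

**Lemma 5** (Artin). *For $n\ge3$, the relations $d=p_n$ and $C(k)$, $2\le k\le n/2$, present $B_n$ via $\pi_n$.*

*Proof.* These relations hold in $B_n$. The first says $d^n=(xd)^{n-1}$. So in the presented group $d^n$ commutes with $d$ and $xd$, and is central. Hence $x_{i+n}=x_i$, and $C(k)$ is equivalent to $C(n-k)$. Thus $C(k)$ holds for $2\le k\le n-2$, and
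$$x_2=p_nx_1p_n^{-1}=x_1x_2x_1x_2^{-1}x_1^{-1}.$$
Conjugating by powers of $d$ gives all the braid relations. So $\sigma_i\mapsto x_i$ defines a homomorphism, and it is inverse to the one induced by $\pi_n$. ∎

**Lemma 6.** *Suppose that in a quotient of $F$ the relations $Q(m)$ hold and $x_1,\dots,x_{m-1}\in\langle x,p_m\rangle$. Then $C(k)$ holds for $2\le k\le2m-2$.*

*Proof.* The subgroup $\langle x,p_m\rangle$ commutes with its conjugate by $d^m$. So $x_i$ commutes with $x_j$ for $1\le i\le m-1$ and $m+1\le j\le2m-1$. The difference $j-i$ takes every value from $2$ to $2m-2$. ∎

### Proof of Theorem 4

We pass from $B_m$ to $B_{2m}$ or $B_{2m+1}$ at the cost of seven relators. The larger group contains two commuting copies of $B_m$. This lets us multiply the fourteen old relators together in pairs, one in each copy, so the total stays at fourteen. Pairing only forces the old relators to be central in their copy, but we will see that this is enough.

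We define lists $R_n$ of 14 words in $F$. For $3\le n\le9$, take the at most four relators of Lemma 5 and pad the list with empty words.

For $n\ge10$, put $m=\lfloor n/2\rfloor\ge5$ and write $R_m=(r_1,\dots,r_{14})$. Let $\theta$ be the endomorphism of $F$ with $\theta(x)=x$ and $\theta(d)=p_m$. Put
$$h=p_m,\qquad z_i=h^{i-1}xh^{1-i},\qquad h'=hz_{m-1}^{-1}.$$
The list $R_n$ consists of:

- (R1) $d^{-1}p_n$;
- (R2) the four commutators in $Q(m)$;
- (R3) $[h^{-1}d,\ x]$ and $[h^{-1}d,\ h']$;
- (R4) $\theta(r_{2j-1})\cdot d^m\theta(r_{2j})d^{-m}$ for $j=1,\dots,7$.

We prove by induction that $R_n$ normally generates $\ker\pi_n$. Lemma 5 covers $n\le9$, so let $n\ge10$. Regard $B_m$ as the subgroup $\langle\sigma_1,\dots,\sigma_{m-1}\rangle$ of $B_n$. Then $\pi_n\circ\theta=\pi_m$.

**Step 1: the relators hold in $B_n$.** We have seen this for (R1) and (R2). For (R4) it follows from $\pi_n\circ\theta=\pi_m$. For (R3), we have $\pi_n(z_i)=\sigma_i$ for $1\le i\le m-1$, so
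$$\pi_n(h')=\sigma_1\cdots\sigma_{m-2},\qquad \pi_n(h^{-1}d)=\sigma_m\cdots\sigma_{n-1}.$$
The second element commutes with $\sigma_1,\dots,\sigma_{m-2}$.

Thus $\pi_n$ induces a surjection $\pi$ from $\Gamma=\langle x,d\mid R_n\rangle$ onto $B_n$. From now on we work in $\Gamma$.

**Step 2: $A=\langle x,h\rangle$ is a central extension of $B_m$.** By (R2), $A$ commutes with $A'=d^mAd^{-m}$. By (R4), the element $\theta(r_{2j-1})$ of $A$ also lies in $A'$, so it is central in $A$. Likewise the element $d^m\theta(r_{2j})d^{-m}$ of $A'$ lies in $A$, so it is central in $A'$. Hence $\theta(r_{2j})$ is central in $A$.

The map $\theta$ induces a surjection $F\to A$ whose composite with $\pi$ is $\pi_m$. By induction, the kernel of $\pi\colon A\to B_m$ is the normal closure in $A$ of the elements $\theta(r_j)$. It is therefore central in $A$.

**Step 3: $A_0=\langle x,h'\rangle$ contains $z_1,\dots,z_{m-2}$.** We have $A_0\le A$ and $\pi(A_0)=B_{m-1}$. Since $m\ge5$, we can choose $e\in A_0$ with $\pi(e)=\sigma_3$. The element $c=[e^{-1},x]$ lies in $A_0\cap\ker\pi$, so it is central in $A$.

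Let $1\le i\le m-3$. The ordered pairs $(\sigma_3,\sigma_1)$ and $(\sigma_{m-1},\sigma_i)$ are simultaneously conjugate in $B_m$. Indeed, conjugation by $\sigma_j\sigma_{j+1}$ sends $\sigma_j$ to $\sigma_{j+1}$. Apply it first for $j=3,\dots,m-2$, which fixes $\sigma_1$, and then for $j=1,\dots,i-1$, which fixes $\sigma_{m-1}$.

In a central extension, the commutator of two elements depends only on their images in the quotient. So $[z_{m-1}^{-1},z_i]$ is conjugate to $c$ in $A$, and hence equals $c$. Therefore
$$h'z_ih'^{-1}=h\,(z_{m-1}^{-1}z_iz_{m-1})\,h^{-1}=c\,z_{i+1}\qquad(1\le i\le m-3).$$
Since $z_1=x$, $h'$ and $c$ lie in $A_0$, the claim follows by induction on $i$.

**Step 4: conclusion.** By (R3), $h^{-1}d$ centralises $A_0$. So Step 3 gives
$$dz_id^{-1}=hz_ih^{-1}=z_{i+1}\qquad(1\le i\le m-2).$$
Hence $x_i=z_i\in A$ for $1\le i\le m-1$. By Lemma 6, $C(k)$ holds in $\Gamma$ for $2\le k\le2m-2$, and in particular for $2\le k\le n/2$. Together with (R1), these are all the relations of Lemma 5. So $\pi$ is an isomorphism. ∎

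### A short presentation

The next argument doubles the number of strands repeatedly, in the spirit of the short presentations of symmetric groups in [BCLO].

**Proposition 7.** *$B_n$ has a presentation of length $O(\log n)$ whose generators include $\sigma_1$ and $\sigma_1\cdots\sigma_{n-1}$.*

*Proof.* Let $n\ge4$, and choose $\ell$ with $2^{\ell+1}\le n<2^{\ell+2}$. The following relations hold in $B_n$:
$$d=p_n,\qquad x_1x_2x_1=x_2x_1x_2,\qquad C(\lfloor n/2\rfloor),\qquad Q(2^j)\quad(1\le j\le\ell).$$
We claim that, for $0\le j\le\ell$, they imply $C(k)$ for $2\le k\le2^{j+1}-2$. This is vacuous for $j=0$.

Let $j\ge1$ and $m=2^j$. By induction, $x_1,\dots,x_{m-1}$ satisfy the standard relations of $B_m$. Hence $x_i=p_m^{i-1}xp_m^{1-i}$ for $1\le i\le m-1$, and Lemma 6 proves the claim. Since $\lfloor n/2\rfloor-1\le2^{\ell+1}-2$, Lemma 5 shows that the relations present $B_n$.

Now add generators $D_j,E_j$ for $0\le j\le\ell+1$, with relations
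$$D_0=d,\qquad E_0=xd,\qquad D_{j+1}=D_j^2,\qquad E_{j+1}=E_j^2.$$
Then $d^{2^j}=D_j$ and $p_{2^j}=E_0^{-1}E_jD_j^{-1}D_0$, so each $Q(2^j)$ can be written with bounded length. The binary expansion of $n-1$ expresses $p_n$ as a word of length $O(\log n)$. The relation $C(\lfloor n/2\rfloor)$ is handled in the same way. ∎

## 4. Proof of Theorem 2

For $n\ge4$, let $G_n$ be the group with generators $a_1,\dots,a_{n-1},b$ and relations (A1)–(A6). By (III), the natural map $G_n\to\mathcal M(\Sigma_n)$ is onto, and it is an isomorphism for odd $n$.

**Proposition 8.** *The map $G_n\to\mathcal M(\Sigma_n)$ is also an isomorphism for even $n\ge6$.*

This implies Theorem 2. Relations (A7) and (A8) only define the $b_i$ as words in the other generators. After this substitution, (A9) holds in $\mathcal M(\Sigma_g)=G_g$, so it follows from (A1)–(A6). The $b_i$ occur in no other relation.

### The case $n=6$

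Put $c=a_1\cdots a_5$. By (III), it suffices to show that $b$ commutes with $b_2=(cb)^5c^{-6}$ in $G_6$. Relations (A1)–(A4) are those of the Artin group of type $D_6$, in which the fifth power of the Coxeter element $cb$ is central [BS]. So we must show that $b$ commutes with $c^6$.

Put $z=(a_1a_2a_3a_4)^5$ and $J=a_4a_3a_2a_1^2a_2a_3a_4$. The standard recursion for full twists in braid groups gives
$$z=J\,(a_1a_2a_3)^4,\qquad c^6=z\,a_5Ja_5 .$$
Let $b'=z*b$. By (A3), also $b'=J*b$.

In $G_5=\mathcal M(\Sigma_5)$, the chain relation [FM, Proposition 4.12] shows that $z^2$ is the boundary twist, so $z^2*b=b$. Moreover, $z$ commutes with $a_1,a_2,a_3$, so it preserves $\Sigma_4$ up to isotopy. Hence $b'$ is the twist about a boundary component of $\Sigma_4$. By the chain relation again, $b'$ equals $b$ or $(a_1a_2a_3)^4b^{-1}$.

These identities pass to $G_6$ under the homomorphism $G_5\to G_6$. In either case $b'$ commutes with $a_5$. Therefore
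$$c^6*b=(za_5J)*b=(za_5)*b'=z*b'=z^2*b=b .$$

### The case of even $n\ge8$

Put $G=\mathcal M(\Sigma_n)$, and choose points $P_0,P_1$ on the two different boundary components of $\Sigma_n$.

The *disordered arc complex* $\mathcal D$ has as vertices the isotopy classes of nonseparating arcs from $P_0$ to $P_1$. Distinct classes span a simplex if they have representatives with disjoint interiors and connected complement which occur in the same anticlockwise order at $P_0$ and at $P_1$. The group $G$ preserves this order and acts transitively on the simplices of each dimension [HVW, §2].

Harr, Vistrup and Wahl [HVW, Theorem C] proved that in genus $\rho$, with $P_0,P_1$ on different boundary components, $\mathcal D$ is $\frac{2\rho-3}{3}$-connected. Here $\rho=(n-2)/2\ge3$, so $\mathcal D$ is simply connected.

**A base triangle.** Model $\Sigma_n$ as the oriented surface formed by two discs joined by $n$ bands, attached in the same anticlockwise order $1,\dots,n$ to both discs. The curve $\alpha_i$ runs through bands $i$ and $i+1$. Place $P_0$ and $P_1$ on the boundaries of the two discs, between bands $n$ and $1$. Since $n$ is even, they lie on different boundary components. Let $\lambda_i$ be the arc from $P_0$ to $P_1$ through band $i$.

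The twist $a_i$ fixes $\lambda_j$ for $j\ne i,i+1$. The two discs and bands $i,i+1$ form an annulus with core $\alpha_i$, in which $\lambda_i$ and $\lambda_{i+1}$ differ by one twist. So $a_i^{\varepsilon}(\lambda_{i+1})=\lambda_i$ for a sign $\varepsilon$ independent of $i$.

Cutting along the last $j$ arcs leaves a surface isotopic to $\Sigma_{n-j}$. Thus $v_0=\lambda_n$, $v_1=\lambda_{n-1}$ and $v_2=\lambda_{n-2}$ span a triangle of $\mathcal D$. Let $H\ge K\ge L$ be the stabilisers of $v_0$, of $(v_0,v_1)$ and of $(v_0,v_1,v_2)$. The stabiliser of such an arc system is the mapping class group of the cut surface. So by (III),
$$H=\mathcal M(\Sigma_{n-1})\cong G_{n-1},\qquad K=\mathcal M(\Sigma_{n-2})=\langle a_1,\dots,a_{n-3},b\rangle .$$
With $t=a_{n-1}^{\varepsilon}$ and $\tau=a_{n-2}^{\varepsilon}$, we have
$$tv_0=v_1,\qquad tv_2=v_2,\qquad \tau v_0=v_0,\qquad \tau v_1=v_2 .$$

**A covering argument.** What follows is a special case of Brown's method [Br]. The composite $G_{n-1}\to G_n\to G$ is an isomorphism onto $H$. We use it to regard $H$, $K$ and $L$ also as subgroups of $G_n$. The following then hold both for $\Gamma=G_n$ and for $\Gamma=G$:
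$$\Gamma=\langle H,t\rangle,\qquad [t,K]=1,\qquad \tau\in H,\qquad t\tau t=\tau t\tau,\qquad \tau^{-1}L\tau\le K .$$
In $G_n$, the second follows from (A1) and (A3), and the fourth from (A2). The last is a statement inside $H$, and holds because $L$ fixes $\tau v_0$ and $\tau v_1$.

For either choice of $\Gamma$, define a 2-complex $X(\Gamma)$ as follows.

- The vertices are the cosets $\gamma H$.
- The edges are the cosets $\gamma K$. The edge $\gamma K$ runs from $\gamma H$ to $\gamma tH$.
- The triangles are the cosets $\gamma L$. The triangle $\gamma L$ has ordered vertices $\gamma H,\ \gamma tH,\ \gamma\tau tH$. Its sides $01$, $12$, $02$ are $\gamma K,\ \gamma t\tau K,\ \gamma\tau K$.

The properties $[t,K]=1$ and $\tau^{-1}L\tau\le K$ make these definitions independent of coset representatives. The sides fit together because $t\tau tH=\tau t\tau H=\tau tH$. The complex is connected because $\Gamma=\langle H,t\rangle$. By transitivity, $X(G)$ is the 2-skeleton of $\mathcal D$.

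The map $X(G_n)\to X(G)$ is a covering. To see this, consider the edges or triangles that have the vertex $H$ in a given position. They are exactly the $K$-cosets or $L$-cosets contained in $Hw^{-1}$, where $w$ is $1$, $t$ or $\tau t$ according to the position. The map $G_n\to G$ restricts to a bijection between the two copies of $Hw^{-1}$. So it induces an isomorphism on the link of the vertex $H$, and by equivariance on all vertex links.

Since $X(G)$ is simply connected, the covering is an isomorphism. In particular $G_n/H\to G/H$ is injective. So the kernel of $G_n\to G$ lies in $H$, and is therefore trivial. ∎

## 5. Proofs of Theorems 1 and 3

Put $q=a_3a_4\cdots a_{g-1}$ and $v=(a_1a_2a_3)(a_5\cdots a_{g-1})$, where an empty product is $1$. Let $\mathcal L$ be the following list of at most 14 relations.

- (L1) $[b,a_1]=1$, $\ [b,v]=1$, and, if $g\ge6$, $\ [b,a_5]=1$.
- (L2) $[y,a_3]=1$ and $y*(a_1q)=a_1^{-1}q$.
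- (L3) Those of (A4), (A5), (A6), (B1′), (B2′), (C2′), (C6′), (C7′), (C8′) that occur in genus $g$.

**Lemma 9.** *For $g\ge4$, the group $\mathcal M(N_{g,1})$ is obtained from $B_g$, with standard generators $a_1,\dots,a_{g-1}$, by adding the generators $b,y$ and the relations $\mathcal L$.*

*Proof.* By (I) and Theorem 2, it suffices to prove two equivalences modulo (A1) and (A2).

First, (L1) is equivalent to (A3). Conjugation by $v$ sends $a_i$ to $a_{i+1}$ for $i=1,2$ and for $5\le i\le g-2$. So $a_1$, $v$ and (if present) $a_5$ generate $\langle a_i: i\ne4\rangle$.

Second, (L2) is equivalent to (C1′) together with (C4′). Clearly these two imply (L2). Conversely, both $a_1q$ and $a_1^{-1}q$ conjugate $a_i$ to $a_{i+1}$ for $3\le i\le g-2$. So if (L2) holds and $y$ commutes with $a_i$ for such an $i$, then
$$y*a_{i+1}=(a_1^{-1}q)*a_i=a_{i+1}.$$
This gives (C1′) by induction. Then $y$ commutes with $q$, and the second relation of (L2) becomes (C4′). ∎

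### Proof of Theorem 1

**(1)** Put $x=a_1$ and $d=a_1\cdots a_{g-1}$, and replace each $a_i$ in $\mathcal L$ by $x_i$. Theorem 4 and Lemma 9 give
$$\mathcal M(N_{g,1})=\langle x,d,b,y\mid R_g,\ \mathcal L\rangle ,$$
with at most 28 relations. By (II), two more give $\mathcal M(N_{g,0})$.

**(2)** Add the generators $a_2,\dots,a_{g-1}$ and the $g-2$ relations $a_i=x_i$. The relator $d^{-1}p_g$ belongs to $R_g$ and can now be written as $d=a_1\cdots a_{g-1}$. Use it to eliminate $d$. The number of relations is then at most
$$(30-2s)+(g-2)-1=g+27-2s.$$

For the lower bound, pass to the abelianisation. By (A2), all the $a_i$ have the same class $a$. Relations (C4′), (B2′) and (C6′) give $2a=0$, $2y=2a$ and $2b=2a$. So the abelianisation is finite, and every presentation has at least as many relations as generators.

**(3)** We use a standard argument (compare [GKKL1, Lemma 2.1]). Let $G=\langle X\mid R\rangle$, and let $Y$ generate $G$. Choose homomorphisms of free groups $\phi\colon F(X)\to F(Y)$ and $\psi\colon F(Y)\to F(X)$ compatible with the maps to $G$. Put
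$$G'=\langle Y\mid \phi(R),\ \ \eta=\phi\psi(\eta)\ \ (\eta\in Y)\rangle .$$
Then $\phi$ induces a surjection $G\to G'$, and the natural map $G'\to G$ is a left inverse to it. So $G'\cong G$, and this presentation has $|R|+|Y|$ relations. Apply this to (1). ∎

Combining (2) with [Hi], the least number of relations among *all* presentations of $\mathcal M(N_{g,0})$ on Dehn twists and crosscap slides lies between $g+1$ and $g+27$.

### Proof of Theorem 3

We may assume $g\ge7$. We have
$$q=(a_1a_2)^{-1}d,\qquad v=a_1a_2a_3(a_1a_2a_3a_4)^{-1}d .$$
So $\mathcal L$ can be written as a list of words in $x,d,b,y$ that does not depend on $g$. Proposition 7 and Lemma 9 now prove the theorem for $s=1$.

For $s=0$ we must add (B3) and (D). We have $u_i=d^{\,i-1}u_1^{(-1)^{i-1}}d^{\,1-i}$, and hence, for $2k\le g-1$,
$$u_1u_2\cdots u_{2k}=(u_1u_2d^2)^kd^{-2k},\qquad u_{2k}\cdots u_2u_1=d^{2k}(d^{-2}u_2u_1)^k .$$
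Thus both relators are built from $x,d,y$ by a bounded number of products, inversions, and powers with exponent at most $g$. Introduce a new generator for each intermediate result, and compute each power by repeated squaring. This adds $O(\log g)$ to the length. ∎

**Remark.** For closed surfaces, Theorem 3 is optimal up to a factor $\log\log g$. The groups $\mathcal M(N_{g,0})$, $g\ge3$, are pairwise nonisomorphic, since their virtual cohomological dimension is $2g-5$ [Iv]. Only $\exp(O(\ell\log \ell))$ groups have a presentation of length at most $\ell$. So no bound $o(\log g/\log\log g)$ is possible.

### Orientable surfaces

**Corollary 10.** *Let $\rho\ge3$. The groups $\mathcal M(S_{\rho,1})$ and $\mathcal M(S_{\rho,2})$ have presentations with 3 generators and at most 20 relations. The groups $\mathcal M(S_{\rho,1})$ and $\mathcal M(S_{\rho,0})$ have presentations with 2 generators and at most 22 and 23 relations, respectively.*

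*Proof.* Let $r\in\{1,2\}$ and $n=2\rho+r$. By (III) and Proposition 8, $\mathcal M(S_{\rho,r})=G_n$. As in Lemma 9, this group is presented on $x,d,b$ by $R_n$, (L1), (A4), (A5) and (A6).

The group $\mathcal M(S_{\rho,1})$ is generated by two elements [Ko], so the argument for Theorem 1(3) gives 22 relations. One further relation gives $\mathcal M(S_{\rho,0})$ [Wa, Theorem 3]. ∎
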